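\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Hf}{\mathbf{H}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
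\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Geometric control for anisotropic Maxwell's equations]{Exponential
stabilization of anisotropic Maxwell's equations on a split boundary under
the geometric control condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Maxwell's equations with arbitrary smooth matrix-valued
permittivity and permeability on a smooth bounded domain. One part of the
boundary is a perfect conductor, and a feedback with measurable gain acts on
the rest. We prove exponential convergence to equilibrium if every ray leaves
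the domain through the feedback part. This extends the theorem of Bardos,
Lebeau and Rauch to birefringent media. Nothing is assumed about the
multiplicity of the characteristics, and the two parts of the boundary may
touch. Conversely, there is no uniform decay if open sets of rays, with all
their branches, avoid the feedback part for arbitrarily long times. Both
results follow by writing the energy of high-frequency waves as a
superposition of rays that solve a differential inclusion.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^3$ be a bounded connected domain with $C^\infty$
boundary and outer normal $\nu$. Let $\Gamma_1\neq\emptyset$ be an open subset
of $\partial\Omega$ that, near each point of its relative boundary, is a
Lipschitz epigraph in suitable smooth coordinates. Put
$\Gamma_0=\partial\Omega\setminus\overline{\Gamma_1}$. We study the closed-loop
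system
\begin{subequations}\label{eq:system}
\begin{alignat}{3}
\epsilon\,\partial_t\E&=\curl\Hf &\qquad&\text{(Amp\`ere's law)}
 &\qquad&\text{in }\Omega,\\
\mu\,\partial_t\Hf&=-\curl\E &&\text{(Faraday's law)}&&\text{in }\Omega,\\
\pi_\tau\E&=0&&\text{(perfect conductor)}&&\text{on }\Gamma_0,\\
\pi_\tau\E&=-k\,\gamma_\tau\Hf&&\text{(feedback)}&&\text{on }\Gamma_1,\\
(\E,\Hf)|_{t=0}&=(\E_0,\Hf_0)&&\text{(initial value)}&&\text{in }\Omega,
\end{alignat}
\end{subequations}
where $\gamma_\tau\Hf=\nu\times\Hf$ and $\pi_\tau\E=(\nu\times\E)\times\nu$.
The matrices $\epsilon,\mu\in C^\infty(\overline\Omega;\R^{3\times3})$ are
symmetric and positive definite. The gain $k$ is a measurable field of real
symmetric maps of the tangent planes with $c^{-1}\le k\le c$ for some $c>0$.

Skrepek and Waurick \cite{SW} proved that \eqref{eq:system} is always
semi-uniformly stable, even for Lipschitz domains and coefficients. Our aim is
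to find out when it is \emph{exponentially} stable. For the scalar wave
equation the answer is the geometric control condition of Bardos, Lebeau and
Rauch \cite{BLR}. For Maxwell's equations the following is known.
\begin{itemize}[leftmargin=\parindent,itemsep=3pt]
\item In \cite{Ph} exponential stability is derived from the geometric control
condition for constant scalar $\epsilon$ and $\mu$.
\item In \cite{OSWZ} sharp resolvent estimates outside a nontrapping perfect
conductor are obtained from the propagation theorem of \cite{Ya}, again for
constant scalar coefficients.
\item In \cite{Ko,ELN} the coefficients are scalar and the feedback acts on the
whole boundary.
\item In \cite{El,PS,NS1} matrix-valued coefficients are treated by
multipliers. The whole boundary is observed or damped, and radial monotonicity
conditions on $\epsilon,\mu$ take the place of a condition on rays. The same
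kind of hypothesis is used in \cite{NS2} for damping in a collar of
$\partial\Omega$.
\end{itemize}
We are not aware of a geometric control theorem for birefringent media, that is,
for $\epsilon$ not proportional to $\mu$. In such media the two speeds of light
cross, so the rays are not the orbits of a smooth Hamiltonian, and the Fresnel
surface need not be convex. Moreover, the boundary condition jumps where
$\Gamma_0$ meets $\Gamma_1$, and on $\Gamma_0$ the $L^2$ trace of $\Hf$ is not
controlled by the energy.

Our \emph{generalized rays} (Definition~\ref{def:ray}) move with the Poynting
vector of a plane wave, or with a convex combination of such vectors where the
speeds cross. They are reflected by, or glide along, $\overline{\Gamma_0}$, and
may change from one speed to the other there. They are not deflected by
$\Gamma_1$, and they end when they leave $\overline\Omega$. The \emph{geometric
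control condition} is
\begin{equation}\label{GCC}\tag{GCC}
\text{no generalized ray is defined on all of }[0,\infty).
\end{equation}

\begin{theorem}\label{th:main}
Assume \eqref{GCC}. Then there are $C,\beta>0$ such that for every
$(\E_0,\Hf_0)\in L^2(\Omega)$ the solution of \eqref{eq:system} satisfies
\[
\norm{(\E,\Hf)(t)-(\E_{\mathrm e},\Hf_{\mathrm e})}_{L^2(\Omega)}
\le C\eu^{-\beta t}\,
\norm{(\E_0,\Hf_0)-(\E_{\mathrm e},\Hf_{\mathrm e})}_{L^2(\Omega)},
\qquad t\ge0 .
\]
Here $(\E_{\mathrm e},\Hf_{\mathrm e})$ is the orthogonal projection, in the
energy inner product, of the initial value onto the equilibria.
\end{theorem}

For the converse, let $T(t)$ denote the semigroup of \eqref{eq:system} on the
orthogonal complement of the equilibria, with the energy norm. Let $\Sigma$
denote the characteristic set, in which the rays take their values.

\begin{theorem}\label{th:converse}
Let $t_0>0$. Suppose there are a nonempty open set $\mathcal U\subseteq\Sigma$
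and a compact set $K\subseteq\overline\Omega\setminus\overline{\Gamma_1}$ such
that every generalized ray starting in $\mathcal U$ lies over $K$ at all times
$t\le t_0$ at which it is defined. Then $\norm{T(t_0)}=1$. If this happens for
every $t_0$, then \eqref{eq:system} is not exponentially stable.
\end{theorem}

\begin{remark}
If $\epsilon$ is a scalar function times $\mu$, the rays do not split, and away
from $\Gamma_1$ they are the generalized bicharacteristics of \cite{MS}. The two
theorems then correspond to the sufficient and the necessary condition of
\cite{BLR}. In general a gap remains: Theorem~\ref{th:main} asks all branches of
a ray to leave, and Theorem~\ref{th:converse} asks all of them to stay.
\end{remark}

\begin{remark}
Let $\Gamma_1=\partial\Omega$ and $M=\diag(\epsilon,\mu)$. The multiplier
hypothesis $M+((x-x_0)\cdot\nabla)M>0$ implies that $(x-x_0)\cdot\xi$ grows at a
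positive rate along rays. Hence it implies \eqref{GCC}, whatever the shape of
$\Omega$.
\end{remark}

We argue by contradiction with semiclassical measures, a method that goes back
to \cite{GL,Le} and, for systems, to \cite{GMMP,BL}. Differential inclusions
were used at multiple characteristics in \cite{Wa}, and non-unique rays were
used in control theory in \cite{BDLR}. We pass from measures to rays by
Ambrosio's superposition principle \cite{AGS}. The main work is at the boundary,
where we show three things.
\begin{itemize}[leftmargin=\parindent,itemsep=3pt]
\item No energy collects in a layer of the width of one wavelength, because a
perfect conductor carries no surface waves.
\item The curve between $\Gamma_0$ and $\Gamma_1$ diffracts no energy. We test
with a dense family of operators that, on $\Gamma_1$, only see values on
$\Gamma_1$. For comparison, the Dirichlet--Neumann junction in \cite{CR} is
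treated under a modified control condition.
\item No energy creeps along the conductor at diffractive points. The boundary
term of a multiplier on the usual Airy scale (cf.\ \cite{Ta,CR}) has the right
sign because of an orientation invariant of the Maxwell symbol.
\end{itemize}

Section~\ref{sec:prelim} introduces the generator and the rays.
Section~\ref{sec:local} estimates the traces of high-frequency waves, and
Section~\ref{sec:prop} shows that their energy follows the rays. The theorems
are proved in Section~\ref{sec:stability}. The appendices contain two lemmas on
the frozen-coefficient problem.

\section{Preliminary}\label{sec:prelim}

\subsection{The generator}
We write $u=(\E,\Hf)$, $M=\diag(\epsilon,\mu)$, $D=-\iu\nabla$ and
\[
L(\xi)u=(-\xi\times\Hf,\ \xi\times\E).
\]
The matrix $L(\xi)$ is real and symmetric. Inner products are linear in the
first argument, and the energy inner product is $\jap{Mu,v}_{L^2(\Omega)}$. Let
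$A_0=-\iu M^{-1}L(D)$. Its domain consists of all $\E,\Hf\in H(\curl,\Omega)$
with $\pi_\tau\E\in L^2(\partial\Omega)$ and
$\gamma_\tau\Hf|_{\Gamma_1}\in L^2(\Gamma_1)$ that satisfy the boundary
conditions in \eqref{eq:system}. Let $\X$ be the energy-orthogonal complement of
the space $\ker A_0$ of equilibria, and let $A$ be the part of $A_0$ in $\X$.
Gradients of test functions are equilibria, so
$\Div\epsilon\E=\Div\mu\Hf=0$ on $\X$.

\begin{theorem}[{\cite[Secs.~3, 4 and App.~B]{SW}}]\label{th:SW}
The operator $A_0$ generates a contraction semigroup $T_0$ that leaves $\X$
invariant, and $\iu\R\subseteq\rho(A)$. On $\dom A_0$,
\begin{equation}\label{eq:green}
\jap{\curl\Hf,\E}-\jap{\Hf,\curl\E}
=-\jap{k\gamma_\tau\Hf,\gamma_\tau\Hf}_{L^2(\Gamma_1)} .
\end{equation}
\end{theorem}

In \cite{SW} the state is $Mu$, and the state space is described by divergence
and cohomology conditions. The results there show that it equals $\ran A_0$.
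This is $\X$, since $\ker A_0^*=\ker A_0$ for contraction semigroups. We put
$T=T_0|_{\X}$.

\subsection{Generalized rays}
Let $p(x,\xi)=L(\xi)-M(x)$. For $\xi\ne0$ the eigenvalues of $M^{-1}L(\xi)$ are
$0,0,\pm\lambda_1,\pm\lambda_2$, where $0<\lambda_1\le\lambda_2$ are continuous
and homogeneous of degree one in $\xi$. The characteristic set
\[
\Sigma=\{(x,\xi)\in\overline\Omega\times\R^3\mid\det p=0\}
=\{\lambda_1=1\}\cup\{\lambda_2=1\}
\]
is compact. The possible velocities at $\varrho\in\Sigma$ form the set
\[
\V(\varrho)=\conv\big\{\big(\jap{\partial_\xi p\,u,u},
-\jap{\partial_xp\,u,u}\big)\ \big|\ u\in\ker p(\varrho),\ \jap{Mu,u}=1\big\}
\subseteq\R^6 .
\]
The first entry is $2\Re(\E\times\overline\Hf)$. We call $\varrho=(x,\xi)$
\emph{regular} if $\lambda_1<\lambda_2$ at $\varrho$, or if $\epsilon$ is a
scalar function times $\mu$ near $x$. Then the eigenvalue $\lambda$ that equals
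$1$ at $\varrho$ is smooth nearby, and $\V(\varrho)$ consists of its Hamilton
vector $H_\lambda$ alone.

Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Over
$\partial\Omega$ we call $V\in\V(\varrho)$ \emph{tangent} if its first entry is
orthogonal to $\nu$, and we call $\varrho$ \emph{glancing} if $\V(\varrho)$
contains a tangent vector. A regular glancing point $(x,\xi)$ is
\emph{diffractive} if it is the only glancing point on the line
$\xi+\R\nu(x)$ and
\[
(\nu\cdot\partial_\xi)^2\lambda\neq0,\qquad H_\lambda^2d>0 .
\]
Extend $\nu$ to a smooth vector field and put
$\pi(x,\xi)=(x,\nu(x)\times\xi)$.

\begin{definition}\label{def:ray}
A map $\gamma=(x,\xi)$ from an interval to $\Sigma$ is a \emph{generalized ray}
if $\pi\circ\gamma$ is Lipschitz and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On the set of times with $x(t)\notin\overline{\Gamma_0}$, the map $\gamma$
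is locally Lipschitz and $\gamma'\in\V(\gamma)$ almost everywhere.
\item For almost every $t$ with $x(t)\in\overline{\Gamma_0}$, the derivative
$(\pi\circ\gamma)'(t)$ is a convex combination of vectors
$\mathrm d\pi(\varrho)V$, where $\pi(\varrho)=\pi(\gamma(t))$, the point
$\varrho\in\Sigma$ is not diffractive, and $V\in\V(\varrho)$ is tangent.
\end{enumerate}
\end{definition}

Thus $\xi$ can jump only over $\overline{\Gamma_0}$ and only in the normal
direction, which is Snell's law. Condition (ii) describes gliding.

\subsection{Boundary coordinates}\label{sec:coordinates}
If $\E$ and $\Hf$ are transformed as one-forms, an orientation preserving change
of variables keeps the form of the system, with new real symmetric positive
$\epsilon,\mu$. The symbol $p$ changes by a congruence, so $\Sigma$ and $\V$ are
carried along by the cotangent lift. Near a boundary point we may therefore take
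$\Omega=\R^3_+=\{x_3>0\}$ with $x=(x',x_3)$ and $\n=(0,0,1)$. We extend
$\epsilon,\mu$ so that they are constant outside a compact set, and we extend
$\Gamma_1$ to $\emptyset$, $\R^2$ or a Lipschitz epigraph in $\R^2$. Put
\[
e=(E_1,E_2),\quad g=(H_2,-H_1),\quad w=(e,g),\quad Jw=(g,e).
\]
Then $\jap{L(\n)u,u}=\jap{Jw,w}=2\Re(e\cdot\overline g)$. Two of the six
equations $pu=0$ read
\begin{equation}\label{eq:normal}
(\epsilon\E)_3=-\xi'\cdot g,\qquad(\mu\Hf)_3=\xi'^\perp\cdot e,
\qquad\text{where }\xi'^\perp=(-\xi_2,\xi_1).
\end{equation}
They determine $E_3$ and $H_3$ from $w$, and the other four become
$\xi_3w=N(x,\xi')w$. The matrix $J(\xi_3-N)$ is a Schur complement of $p$. Hence
$N$ is real, $JN$ is symmetric, and
\begin{equation}\label{eq:det}
\epsilon_{33}\mu_{33}\det(\xi_3-N)=\det p
=\det M\,(1-\lambda_1^2)(1-\lambda_2^2).
\end{equation}

We use the semiclassical Weyl quantization $\Op$ and its standard calculus
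\cite{Zw}, with
$\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$. A
symbol $c(x,\xi')$ is called \emph{tangential}. It is quantized in $x'$, with
$x_3$ as a parameter.

\section{Localize the system}\label{sec:local}

In this section and the next we also allow $\Gamma_1=\emptyset$. Let
\[
P=L(hD)-M=\iu hM(A_0+\iu/h).
\]

\begin{definition}
A sequence $u_h\in C^1([0,\infty);L^2(\Omega))$, $h\to0^+$, with values in
$\dom A$ is \emph{admissible} if, uniformly in $t$, both $u_h$ and
$\partial_tu_h$ are bounded in $L^2(\Omega)$ and
\[
h^{-1}Pu_h-\iu M\partial_tu_h\to0\ \text{in }L^2(\Omega),\qquad
\gamma_\tau\Hf_h\to0\ \text{in }L^2(\Gamma_1).
\]
\end{definition}

Fix such a sequence, a time $t$, and a smooth cutoff $\phi$ supported in a
boundary chart. Put $v=\phi u_h(t)$. We denote the components of $v$ again by
$\E,\Hf$ and $w=(e,g)$, and the trace of $w$ at $x_3=0$ by $w_0=(e_0,g_0)$.
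Then $Pv=hf$, where $v$, $f$ and $h\Div f=-\Div Mv$ are bounded in
$L^2(\R^3_+)$. (The divergence acts on the electric and magnetic parts
separately.) Moreover,
\[
e_0=0\text{ outside }\Gamma_1,\qquad
\norm{e_0}_{L^2(\R^2)}+\norm{g_0}_{L^2(\Gamma_1)}\to0 .
\]
The constants below do not depend on $h$ or $t$. The curl and divergence
equations express $hD_3v$ through $hD'v$ and bounded terms. Together with the
one-dimensional trace inequality this gives
\begin{equation}\label{eq:crude}
\norm{\jap{hD'}^{-1}hD_3v}\le C,\qquad
\norm{\jap{hD'}^{-1/2}v|_{x_3=0}}\le Ch^{-1/2}.
\end{equation}
The two normal components of $f$ satisfy the same bounds. If $c$ is a compactly
supported tangential matrix symbol, then eliminating $E_3,H_3$ yields
\begin{equation}\label{eq:ode}
hD_3\Op(c)w=\Op(cN)w+hF,\qquad
\norm{F(x_3)}\le C\big(\norm{v(x_3)}+\norm{f(x_3)}\big).
\end{equation}

We start with large tangential frequencies.

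\begin{lemma}\label{le:elliptic}
We have $\norm{\jap{hD'}^{1/2}\E}\le C$, and there is $R>0$ such that
\[
\norm{\mathbf 1_{\{|hD'|\ge R\}}\jap{hD'}^{-2}g_0}_{L^2(\R^2)}\le C .
\]
\end{lemma}

\begin{proof}
We use the div--curl estimate for smooth coefficients,
\begin{equation}\label{eq:divcurl}
\norm{\nabla U}\le C\big(\norm U+\norm{\curl U}+\norm{\Div\epsilon U}
+\norm{\operatorname{bd}U}_{H^{1/2}}\big),\qquad U\in H^1 .
\end{equation}
Here $\operatorname{bd}U$ is either the tangential trace of $U$ or the normal
trace of $\epsilon U$, and $\epsilon$ may be replaced by $\mu$. (See \cite{We};
nonzero traces are removed by an $H^1$ lifting.)

Let $\Theta=\theta(hD')$ with a symbol $\theta$ of order at most $-1/2$. By
\eqref{eq:crude}, $\Div[M,\Theta]v$ is bounded. Also
$h\norm{\Theta e_0}_{H^{1/2}}\le Ch^{1/2}$. Thus \eqref{eq:divcurl}, applied
first with truncations of $\theta$, gives
\[
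\norm{h\nabla\Theta\E}\le C_0\norm{\Theta v}+C_\theta h^{1/2},
\]
where $C_0$ does not depend on $\theta$. The choice $\theta=\jap{\xi'}^{-1/2}$
proves the first claim.

Now let $\theta$ have order $-2$. Up to $h$ times a normal component of $f$, we
have $(\mu\Hf)_3=hD'^\perp\cdot e$. Hence \eqref{eq:crude} gives
$h\norm{(\mu\Theta\Hf)_3|_{x_3=0}}_{H^{1/2}}\le Ch^{1/2}$, and the last display
also holds for $\Hf$. If $\theta$ vanishes on a sufficiently large ball, the
term $C_0\norm{\Theta v}$ is absorbed. So
$\norm{\Theta v}+\norm{h\nabla\Theta v}\le Ch^{1/2}$, and the trace of $\Theta v$
is bounded.
\end{proof}

At bounded tangential frequencies, the absence of surface waves improves
\eqref{eq:crude}.

\begin{lemma}\label{le:layer}
For every $\chi\in C_c^\infty(\R^2\times\R^2)$ we have
$h^{1/2}\Op(\chi)w_0\to0$ in $L^2(\R^2)$.
\end{lemma}

\begin{proof}
Let $N_0=N|_{x_3=0}$ and $0\le s\le y\le Y$. By \eqref{eq:ode}, the
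$s$-derivative of $\Op(\chi\eu^{\iu(y-s)N_0})w(hs)$ has norm at most
$C_Yh(\norm{v(hs)}+\norm{f(hs)})$. Integration gives
\begin{equation}\label{eq:cauchy}
\Op(\chi)w(hy)=\Op(\chi\eu^{\iu yN_0})w_0+O_Y(h^{1/2})\quad\text{in }L^2(\R^2).
\end{equation}
By \eqref{eq:crude}, every subsequence of $h^{1/2}w_0$ has a further subsequence
with a matrix-valued semiclassical measure $\mathfrak n$. We square
\eqref{eq:cauchy}, multiply by $h$ and integrate in $y$. In the limit,
\[
\int_0^Y\!\!\int|\chi|^2\tr\big(\eu^{\iu yN_0}\dd\mathfrak n\,
(\eu^{\iu yN_0})^*\big)\dd y\le\limsup\norm{\Op(\chi)w}^2_{L^2(\R^3_+)},
\]
and the right-hand side does not depend on $Y$. So, almost everywhere on
$\{\chi\ne0\}$, each vector $w_*$ in the range of the density of $\mathfrak n$
satisfies $\eu^{\iu yN_0}w_*\in L^2(0,\infty)$. Since $e_0\to0$, the
$e$-component of $w_*$ vanishes. Lemma~\ref{le:surface} gives $w_*=0$, and the
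claim follows.
\end{proof}

An underline denotes extension by zero. The $u_h$ are uniformly Lipschitz in
$t$. Hence, along one subsequence, $\underline u_h(t)$ has a semiclassical
measure $\mm_t$ for every $t$, and $\mm_t$ is weakly continuous in $t$. That is,
$\mm_t$ takes values in the nonnegative Hermitian $6\times6$ matrices and
\begin{equation}\label{eq:measure}
\jap{\Op(c)\underline u_h(t),\underline u_h(t)}\to\int\tr(c\dd\mm_t),
\qquad c\in C_c^\infty(\R^6;\C^{6\times6}).
\end{equation}
In a chart, \eqref{eq:measure} extends to compactly supported tangential $c$.
Indeed, $\Op(c)v$ is bounded in the semiclassical space $H^1_h(\R^3_+)$ by
\eqref{eq:crude}. Its extension by zero is then bounded in $H_h^{1/4}(\R^3)$, so
no mass escapes to $\xi_3=\infty$.

\begin{corollary}\label{co:support}
We have $p\,\mm_t=0$. In particular, $\mm_t$ is supported in $\Sigma$.
\end{corollary}

\begin{proof}
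Over $\Omega$ this follows from $Pu_h\to0$. In a chart,
\begin{equation}\label{eq:jump}
P\underline v=h\underline f-\iu h\,\delta(x_3)\,L(\n)v|_{x_3=0},
\end{equation}
and $L(\n)v$ only involves $w$. So for $c\in C_c^\infty(\R^6)$ and a suitable
$\chi$, the norm of $\Op(c)P\underline v$ is at most
$Ch+Ch^{1/2}\norm{\Op(\chi)w_0}$. This tends to zero by Lemma~\ref{le:layer}.
\end{proof}

We write $m_t=\tr(M\mm_t)$ and $\mm_t=\Xi\,m_t$, with a jointly measurable
density $\Xi\ge0$. Since $\ran\Xi\subseteq\ker p$ and $\tr(M\Xi)=1$, the vector
\[
V=\big(\tr(\partial_\xi p\,\Xi),-\tr(\partial_xp\,\Xi)\big)
\]
belongs to $\V$ almost everywhere. Under a change of variables, $m_t$ and $V$
transform as a measure and a vector field on the cotangent bundle.

\section{Propagation of energy}\label{sec:prop}

Let $\mathcal A$ be the space of sums $\sigma_1+\sigma_2$ of real smooth
functions of $(x,\xi)$, where $\sigma_1(x,\xi+s\nu)=\sigma_1(x,\xi)$ for all
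$x\in\partial\Omega$ and $s\in\R$, and $\sigma_2$ vanishes for $x$ near
$\overline{\Gamma_0}$.

\begin{definition}
An \emph{energy flow} is a weakly continuous family $(\mm_t)_{t\ge0}$ of finite
nonnegative matrix-valued measures on $\Sigma$ with $p\,\mm_t=0$ such that, with
$m_t$ and $V$ as above,
\begin{equation}\label{eq:transport}
\frac{\mathrm d}{\mathrm dt}\int\sigma\dd m_t
=\int\tr(\{p,\sigma\}\dd\mm_t)=\int V\cdot\nabla\sigma\dd m_t,
\qquad\sigma\in\mathcal A,
\end{equation}
in the sense of distributions in $t$.
\end{definition}

The identity \eqref{eq:transport} is preserved if $\sigma$ and $\nabla\sigma$
converge uniformly on $\Sigma$. The density arguments below refer to this
convergence.

\begin{proposition}\label{pr:transport}
The measures of an admissible sequence form an energy flow.
\end{proposition}

\begin{proof}
By a partition of unity we may work in a chart, with $\phi=1$ near the
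$x$-support of $\sigma$. If $B$ is a scalar operator with principal symbol
$\sigma$, admissibility gives
\[
\frac{\mathrm d}{\mathrm dt}\jap{MB\underline v,\underline v}
=\frac{\iu}{h}\Big(\jap{B\underline v,\underline{Pv}}
-\jap{\underline{Pv},B^*\underline v}\Big)+o(1).
\]
After integration by parts, the right-hand side consists of a commutator term,
which converges to $\int\tr(\{p,\sigma\}\dd\mm_t)$, and a boundary term. For a
Schwartz symbol, \eqref{eq:jump} shows that the boundary term is
\begin{equation}\label{eq:bdry}
\jap{J(B\underline w)|_{x_3=0},w_0}+\jap{Jw_0,(B^*\underline w)|_{x_3=0}} .
\end{equation}
For $B=\Op(\sigma)$ with real tangential $\sigma$, Green's formula shows that it
is $2\Re\jap{Bg_0,e_0}$. In interior charts it is absent. We prove that it tends
to zero for every $t$. The same estimates bound it uniformly in $t$, so
\eqref{eq:transport} follows by dominated convergence.

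In a chart, $\sigma_1$ is a tangential symbol plus $x_3$ times a smooth symbol.
Symbols may be changed away from $\Sigma$. This leaves three cases.

\smallskip
\emph{Case 1: $\sigma=x_3c$ with $c\in C_c^\infty(\R^6)$.}
Take $B=x_3\Op(c)$. The trace of $B\underline w$ vanishes. Since
$B^*=B-\iu h\Op(\partial_{\xi_3}c)$, the trace of $B^*\underline w$ is
$O(h^{1/2})$, and it is microlocalized in a compact set. By
Lemma~\ref{le:layer}, \eqref{eq:bdry} tends to zero.

\smallskip
\emph{Case 2: $\supp\phi$ does not meet $\overline{\Gamma_0}$.}
Then $w_0\to0$ in $L^2$. By density we may take $B=\Op(c)\,b(hD_3)$, with $c$
tangential and compactly supported and $\hat b\in C_c^\infty(\R)$. The traces in
\eqref{eq:bdry} then involve $w(hy)$ only for $y$ in a bounded interval. They
tend to zero by \eqref{eq:cauchy}.

\smallskip
\emph{Case 3: $\sigma$ is tangential.}
Since $e_0\to0$ and $e_0$ vanishes outside $\Gamma_1$, it suffices to prove
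\begin{equation}\label{eq:onesided}
\norm{\Op(\sigma)g_0}_{L^2(\Gamma_1)}\le C_\sigma
\end{equation}
for a family of real symbols with dense span. Take $R$ from
Lemma~\ref{le:elliptic}, so large that $|\xi'|<R$ on $\Sigma$. Choose linearly
independent $y_1,y_2\in\R^2$ with $\Gamma_1+ry_j\subseteq\Gamma_1$ for all
$r\ge0$. Choose $b\in C_c^\infty(\R)$, $b\ge0$, $b\ne0$, supported to the right
of $3R\max|y_j|$. With $\hat b(r)=\int\eu^{-\iu rz}b(z)\dd z$, define
\[
\alpha_0(s)=\iu\int_0^\infty\eu^{\iu rs}\,\hat b(r)\dd r
=\int\frac{b(z)}{z-s-\iu0}\dd z .
\]
Then $\alpha_0(s)=O(\jap s^{-1})$. To the left of $\supp b$, the function
$\alpha_0$ is real, and $\alpha_0>0$, $\alpha_0'>0$. Hence
$\xi'\mapsto(\alpha_0(y_1\cdot\xi'),\alpha_0(y_2\cdot\xi'))$ embeds the disk
$|\xi'|<3R$ into the open positive quadrant. By the Weierstrass theorem, the
functions
\[
\alpha(\xi')=\alpha_0(y_1\cdot\xi')^j\,\alpha_0(y_2\cdot\xi')^l,\qquad j,l\ge2,
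\]
span a dense subspace of the real space $C^1(\{|\xi'|\le2R\})$. So we may take
$\sigma=\varphi(x)\alpha(\xi')\chi(\xi')$, where $\varphi\in C_c^\infty$ and
$\chi\in C_c^\infty(\{|\xi'|<2R\})$ are real and $\chi=1$ for $|\xi'|\le R$. By
\eqref{eq:crude},
\[
\Op(\sigma)g_0=\varphi\,\alpha(hD')g_0
-\varphi\,\big((1-\chi)\alpha\big)(hD')g_0+O_{L^2}(h^{1/2}).
\]
The second term is bounded by Lemma~\ref{le:elliptic}, because
$\alpha=O(\jap{\xi'}^{-2})$. For the first term note that
\[
\alpha_0(hy_j\cdot D')g_0=\iu\int_0^\infty\hat b(r)\,g_0(\,\cdot+hry_j)\dd r .
\]
On $\Gamma_1$ this depends only on $g_0|_{\Gamma_1}$, and its $L^2(\Gamma_1)$
norm is at most $\norm{\hat b}_{L^1}\norm{g_0}_{L^2(\Gamma_1)}$. Iterating this
bound proves \eqref{eq:onesided}.
\end{proof}

The transport equation alone would let energy creep around a convex conductor.
We now rule this out.

\begin{proposition}\label{pr:diffractive}
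For an admissible sequence and every $t$, the diffractive points form an
$m_t$-null set.
\end{proposition}

\begin{proof}
Fix a diffractive point. It suffices to show that the glancing points near it
form a null set. We use the normal form of Lemma~\ref{le:normalform}, and let
$\ell(x,\xi')$ be the matrix that maps $w$ to $(a_1,b_1,a_2,b_2)$. In case (b) of
that lemma we merge the two equal blocks into a single block with $\C^2$-valued
$a_1,b_1$. All terms with index $2$ are then absent.

Let $\chi$ be a tangential cutoff that equals $1$ near the base point and on
whose support $\phi=1$, $q_2\neq0$ and $\kappa\ge2\kappa_0>0$. Extend $z_j,q_j$
to real symbols that are bounded with all derivatives, and put $Z_j=\Op(z_j)$,
$G_j=\Op(q_j)$. Take $\psi\in C_c^\infty((-2,2);\R)$ with $\psi=1$ on $[-1,1]$.
For $\eta>0$ define
\[
(W_1,W_2)=\Psi\Op(\chi\ell)w,\qquad\Psi=\Op(\psi(q_1/\eta)),
\]
and write $W_j=(a_j,b_j)$ from now on. We let $h\to0$ first and $\eta\to0$
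afterwards. Constants that depend on $\eta$ are marked. By \eqref{eq:ode},
\begin{equation}\label{eq:block}
hD_3a_j=Z_ja_j+b_j+hF_j^a,\qquad hD_3b_j=G_ja_j+Z_jb_j+hF_j^b,
\end{equation}
where $F_j=(F_j^a,F_j^b)$ satisfies $\norm{F_j}_{L^2(\R^3_+)}\le C_\eta$.

\smallskip
\emph{Step 1: the error terms.} With norms in $L^2(\R^3_+)$, we claim that
\begin{equation}\label{eq:error}
\mathcal R:=\norm{F_1^b}\norm{b_1}+\norm{F_1^a}\norm{G_1a_1}
\quad\text{satisfies}\quad\lim_{\eta\to0}\limsup_{h\to0}\mathcal R=0 .
\end{equation}
Let $(\tilde a,\tilde b)$ be the first block of $\Op(\chi\ell)w$, and let
$\mathfrak a$ be the scalar semiclassical measure of $\tilde a$. On $\ker p$,
the second coordinate of the first block is $\xi_3-z_1$ times the first, and
$(\xi_3-z_1)^2=q_1$ unless both vanish. By Corollary~\ref{co:support}, the
measure of $\tilde b$ is therefore $q_1\mathfrak a$. Hence
$\limsup\norm{b_1}\le C\eta^{1/2}$ and $\limsup\norm{G_1a_1}\le C\eta$. Since
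$\{q_1,\psi(q_1/\eta)\}=0$,
\[
F_1=\Psi\tilde F+(\iu\eta)^{-1}\Op\big(\kappa\,\psi'(q_1/\eta)\big)
(\tilde a,\tilde b)+O_\eta(h),
\]
where $\tilde F$ is bounded and independent of $\eta$. Put
$\varepsilon_\eta^2=\mathfrak a(\{\eta\le|q_1|\le2\eta\})$, which tends to zero
with $\eta$. Then $\limsup\norm{F_1^a}\le C(1+\eta^{-1}\varepsilon_\eta)$ and
$\limsup\norm{F_1^b}\le C(1+\eta^{-1/2}\varepsilon_\eta)$. This proves
\eqref{eq:error}.

\smallskip
\emph{Step 2: two identities.} From here on, norms and inner products are taken
in $L^2(\R^2)$ at fixed $x_3$. Put
\[
Q_j=\norm{b_j}^2+\jap{G_ja_j,a_j},\qquad I_j=\Im\jap{a_j,b_j}.
\]
Since $Z_j$ and $G_j$ are self-adjoint, \eqref{eq:block} gives
\begin{align}
\partial_3Q_j&=\jap{\Op(\partial_3q_j-\{z_j,q_j\})a_j,a_j}
+O(h)\norm{a_j}^2\notag\\
&\quad+2\Re\jap{\iu F_j^b,b_j}+2\Re\jap{\iu F_j^a,G_ja_j},\label{eq:Q}\\
h\partial_3I_j&=\norm{b_j}^2-\jap{G_ja_j,a_j}+O(h)\norm{F_j}\norm{W_j}.
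\label{eq:I}
\end{align}
It also gives the trace bound
\begin{equation}\label{eq:Wtrace}
\norm{W_j(0)}^2\le Ch^{-1}\int_0^h\norm{W_j}^2\dd x_3+C_\eta h .
\end{equation}

\smallskip
\emph{Step 3: the sign at the boundary.} We show that
\begin{equation}\label{eq:sign}
I_1(0)\ge-C_\eta\big(1+\norm{e_0}\norm{W_1(0)}\big).
\end{equation}
By \eqref{eq:crude}, remainders of order $h$ in the symbolic calculus contribute
$O_\eta(1)$ to quadratic expressions at $x_3=0$. By \eqref{eq:vanish}, the
Hermitian form on $\C^4$ that defines $I_1+sI_2$ vanishes for $e=0$. So it
equals $\Re\jap{e,S\ell w}$ with a smooth matrix $S(x,\xi')$. Quantization gives
\[
|I_1(0)+sI_2(0)|\le C_\eta\big(1+\norm{e_0}(\norm{W_1(0)}+\norm{W_2(0)})\big).
\]
Thus \eqref{eq:sign} follows once we know that, for some $c>0$,
\begin{equation}\label{eq:second}
-sI_2(0)\ge c\norm{W_2(0)}^2-C_\eta .
\end{equation}
If $q_2>0$, integration of \eqref{eq:Q} gives $Q_2(0)\le C_\eta$. By
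G{\aa}rding's inequality $\norm{W_2(0)}\le C_\eta$, so \eqref{eq:second} holds.
If $q_2<0$, then $s=1$. Integration of \eqref{eq:I} and G{\aa}rding's inequality
give $-hI_2(0)\ge c\int\norm{W_2}^2\dd x_3-C_\eta h$, and \eqref{eq:second}
follows from \eqref{eq:Wtrace}.

\smallskip
\emph{Step 4: the multiplier.} We drop the index $1$ and set
\[
\delta=(2h^2/\kappa_0)^{1/3},\quad\vartheta(x_3)=\tanh(x_3/\delta),\quad
\mathcal E=\int_0^\infty\Big(\vartheta'\norm b^2
+\frac{\kappa_0}{2}\vartheta\norm a^2\Big)\dd x_3 .
\]
Multiply \eqref{eq:Q} by $\vartheta$ and \eqref{eq:I} by $\vartheta'$, and
integrate by parts. Since $\vartheta(0)=0$, we obtain
\begin{align*}
\int\vartheta'\big(\norm b^2+\jap{Ga,a}\big)+\kappa_0\int\vartheta\norm a^2
&\le2\mathcal R+o(1),\\
\int\vartheta'\big(\norm b^2-\jap{Ga,a}\big)
&=-\frac h\delta I(0)-h\int\vartheta''I+o(1).
\end{align*}
We have $|\vartheta''|\le2\delta^{-3/2}(\vartheta\vartheta')^{1/2}$, so the
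choice of $\delta$ gives $h\int|\vartheta''I|\le\mathcal E$. Adding the two
lines and using \eqref{eq:sign}, we find
\begin{equation}\label{eq:E}
\mathcal E\le2\mathcal R+C_\eta h^{1/3}\norm{e_0}\norm{W(0)}+o(1).
\end{equation}
By \eqref{eq:block}, $|\partial_3\norm a|\le h^{-1}\norm b+\norm{F^a}$.
Therefore
\[
\sup_{x_3\le2\delta}\norm a^2
\le\frac C\delta\int_\delta^{2\delta}\norm a^2
+\frac{C\delta}{h^2}\int_0^{2\delta}\norm b^2+C_\eta\delta
\le\frac{C\mathcal E}{\delta}+C_\eta\delta .
\]
This has two consequences. First,
$\int_0^\infty\norm a^2\le C\mathcal E+o(1)$. Second, together with
\eqref{eq:Wtrace} and $\int_0^h\norm b^2\le C\delta\mathcal E$, it gives
$\norm{W(0)}\le Ch^{-1/3}\mathcal E^{1/2}+C_\eta$. Since $e_0\to0$, the middle
term in \eqref{eq:E} can be absorbed. Hence
\[
\mathfrak a(\{q_1=0\})\le\limsup_{h\to0}\int_0^\infty\norm a^2\dd x_3
\le C\limsup_{h\to0}\mathcal R ,
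\]
and \eqref{eq:error} shows that $\mathfrak a(\{q_1=0\})=0$. At the glancing
points near the base point we have $q_1=0$, and the coordinate $a_1$ is
injective on $\ker p$. So these points form an $m_t$-null set.
\end{proof}

It remains to turn measures into rays. Choose a smooth $d_0\ge0$ on $\R^3$ that
vanishes exactly on $\overline{\Gamma_0}$, and put
\[
\Pi(x,\xi)=(\pi(x,\xi),d_0(x)\xi)\in\R^9 .
\]
This map is an embedding where $x\notin\overline{\Gamma_0}$. Over
$\overline{\Gamma_0}$ it has the same fibers as $\pi$.

\begin{proposition}\label{pr:rays}
Let $(\mm_t)$ be an energy flow that gives no mass to the diffractive points
over $\overline{\Gamma_0}$. Then there is a finite measure on
$C([0,\infty);\R^9)$ whose marginal at each time $t$ is $\Pi_*m_t$, and for
which almost every curve has the form $\Pi\circ\gamma$ with a generalized ray
$\gamma$.
\end{proposition}

\begin{proof}
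Let $\psi\in C_c^\infty(\R)$ with $\psi(s)=s$ near $0$. Apply
\eqref{eq:transport} to $r\psi(d/r)\sigma$, with an arbitrary smooth $\sigma$,
and let $r\to0$. It follows that $V$ is tangent over $\partial\Omega$, almost
everywhere for $\mathrm dm_t\dd t$.

For $F\in C^\infty(\R^9)$ we have $F\circ\Pi=F(\pi,0)+d_0\sigma$ with a smooth
$\sigma$. Both $d_0$ and $\nabla d_0$ vanish on $\overline{\Gamma_0}$, so $d_0$
is a $C^1$ limit of functions that vanish near this set. Hence
\eqref{eq:transport} holds for $F\circ\Pi$. In other words, $\Pi_*m_t$ solves the
continuity equation on $\R^9$ with the bounded Borel velocity $\overline V$
obtained by averaging $\mathrm d\Pi\,V$ over the fibers of $\Pi$ with respect to
$m_t$. In particular its mass is constant.

The superposition principle \cite[Thm.~8.2.1]{AGS} states that, on a bounded
time interval, such a solution is the family of marginals of a measure
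concentrated on absolutely continuous curves with $y'=\overline V(t,y)$ almost
everywhere. We apply it on the intervals $[j,j+1]$ and glue the measures along
their common marginals.

Almost every curve is Lipschitz and stays in the compact set $\Pi(\Sigma)$. We
lift it to a map $\gamma$ into $\Sigma$. By Fubini's theorem, almost every curve
spends zero time in a given null set of $\mathrm d(\Pi_*m_t)\dd t$. So we may
ignore the points where $V\notin\V$, the points over $\partial\Omega$ where $V$
is not tangent, and the diffractive points over $\overline{\Gamma_0}$.
Property (i) of Definition~\ref{def:ray} follows because $\Pi$ is an embedding
off $\overline{\Gamma_0}$. Property (ii) follows because, in finite dimensions,
an average of vectors from a bounded set lies in the convex hull of that set.
\end{proof}

\section{Exponential stability}\label{sec:stability}

\begin{lemma}\label{le:stationary}
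If $T$ is not exponentially stable, then there is a nonzero energy flow that is
independent of $t$ and gives no mass to the diffractive points.
\end{lemma}

\begin{proof}
By the Gearhart--Pr\"uss theorem \cite{Pr}, a contraction semigroup on a Hilbert
space is exponentially stable if its resolvent exists and is uniformly bounded
on $\iu\R$. By Theorem~\ref{th:SW}, only the bound at infinity can fail. As $A$
commutes with complex conjugation, there are $h\to0^+$ and $u_h\in\dom A$ of
energy norm one with $(A+\iu/h)u_h\to0$.

The real part of \eqref{eq:green} gives $\gamma_\tau\Hf_h\to0$ in
$L^2(\Gamma_1)$. So the time-independent sequence $u_h$ is admissible, and
Propositions~\ref{pr:transport} and~\ref{pr:diffractive} apply to its measure
$\mm$. The imaginary part of \eqref{eq:green}, multiplied by $h$, gives
$\jap{\epsilon\E_h,\E_h}-\jap{\mu\Hf_h,\Hf_h}\to0$. Hence
$\jap{\epsilon\E_h,\E_h}\to1/2$.

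By \eqref{eq:divcurl}, $h\nabla\E_h$ is bounded in $L^2_{\mathrm{loc}}(\Omega)$.
In boundary charts, $\jap{hD'}^{1/2}\phi\E_h$ is bounded by
Lemma~\ref{le:elliptic}. Thus $\mm=0$ would imply $\E_h\to0$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $T$ were not exponentially stable, Lemma~\ref{le:stationary} and
Proposition~\ref{pr:rays} would produce a generalized ray on $[0,\infty)$,
contrary to \eqref{GCC}. So $\norm{T(t)}\le C\eu^{-\beta t}$. For an initial
value $u_0$ with projection $u_{\mathrm e}$ onto $\ker A_0$ we have
$T_0(t)u_0-u_{\mathrm e}=T(t)(u_0-u_{\mathrm e})$. The energy norm is equivalent
to the $L^2$ norm, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Shrink $\mathcal U$ so that it lies over $\Omega$ and $\dim\ker p$ is constant
on it. The relevant eigenvalue $\lambda$ is then smooth, and
$\partial_\xi\lambda\ne0$ by homogeneity. Take a local real solution $\Phi$ of
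$\lambda(x,\nabla\Phi)=1$ with $(x,\nabla\Phi)\in\mathcal U$, and a nonzero
smooth compactly supported amplitude $U(x)\in\ker p(x,\nabla\Phi)$. Then
$u_h^0=U\eu^{\iu\Phi/h}$ satisfies $\norm{Pu_h^0}=O(h)$.

Let $A_{\mathrm c}$ be the skew-adjoint Maxwell operator for which the whole
boundary is a perfect conductor. Since
$(A_{\mathrm c}+\iu/h)u_h^0=(A_0+\iu/h)u_h^0$ is bounded, the projections of
$u_h^0$ onto $\ker A_{\mathrm c}$ and $\ker A_0$ are $O(h)$. Subtract the first
projection from $u^0_h$ to get $u_h^1$. Then
\[
u_h(t)=\eu^{\iu t/h}\eu^{tA_{\mathrm c}}u_h^1
\]
is admissible for the problem with $\Gamma_1=\emptyset$, and $m_0$ is supported
in $\mathcal U$. Until it first reaches $\overline{\Gamma_1}$, a ray of that
problem is also a ray of \eqref{eq:system}. By continuity, those starting in
$\mathcal U$ stay over $K$ up to time $t_0$. By
Propositions~\ref{pr:transport}--\ref{pr:rays}, $m_t$ is supported over $K$ for
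$t\le t_0$.

The normal trace of $\mu\Hf_h(t)$ vanishes, because $u_h(t)$ is orthogonal to
$\ker A_{\mathrm c}$. So $h\nabla u_h(t)$ is bounded in $L^2(\Omega)$ by
\eqref{eq:divcurl}. Consequently $u_h(t)\to0$ in $L^2$ outside every
neighborhood of $K$.

Choose a smooth $\chi$ that equals $1$ near $K$ and $0$ near
$\overline{\Gamma_1}$. Then $U_h=\eu^{-\iu t/h}\chi u_h$ takes values in
$\dom A_0$, and $\partial_tU_h-A_0U_h\to0$ in $L^1(0,t_0;L^2)$. Duhamel's formula
gives, in the energy norm,
\[
\norm{T_0(t_0)u_h^0}=\norm{U_h(t_0)}+o(1)=\norm{u_h^0}+o(1).
\]
The norm of $u_h^0$ is a positive constant, and its distance to $\X$ is $O(h)$.
Hence $\norm{T(t_0)}=1$.
\end{proof}

For weakly birefringent media it is often enough to know the ordinary rays.

\begin{corollary}\label{co:robust}
Suppose that $(\epsilon,\mu)$ satisfies \eqref{GCC} and has no diffractive
points over $\overline{\Gamma_0}$. Then the conclusion of Theorem~\ref{th:main}
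holds for all smooth media that are sufficiently close to $(\epsilon,\mu)$ in
$C^1(\overline\Omega)$.
\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{le:stationary} gives media with symbols $p_n\to p$ in
$C^1$, and stationary energy flows $\mm^n$ of mass one for them. Their supports
lie in a fixed compact set, and $\mathcal A$ does not depend on the medium. The
identities $p_n\mm^n=0$ and $\int\tr(\{p_n,\sigma\}\dd\mm^n)=0$ pass to a weak
limit, which is a nonzero energy flow for $(\epsilon,\mu)$.
Proposition~\ref{pr:rays} now contradicts \eqref{GCC}.
\end{proof}

For example, the vacuum has no diffractive points in a convex domain. There,
every $\Gamma_1$ that satisfies \eqref{GCC} for the ordinary billiard rays
stabilizes all smooth anisotropic media that are $C^1$ close to the vacuum.

\section{Conclusion}

The geometric control condition gives exponential stability of Maxwell's
equations in every smooth anisotropic medium, also when the feedback part
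touches the conductor. The proof combines the result of \cite{SW} at bounded
frequencies with a description of high-frequency energy by rays.

Two questions remain open. Unlike \cite{SW}, we need a smooth boundary and smooth
coefficients, so domains with edges are not covered. Also, when rays split,
\eqref{GCC} ignores how the energy is shared between the branches, and it permits
gliding at all degenerate glancing points. We do not claim that it is necessary
in that case. We expect a characterization to require the transport of
polarization, as in \cite{BL}.

\appendix

\section{Absence of surface waves}

Here $\epsilon,\mu$ are constant and $\xi'\in\R^2$ is fixed. The matrix $N$ is
the electromagnetic analogue of the Stroh matrix from the theory of elastic
surface waves \cite{BaLo}, and the next statement may well be known in crystal
optics. We give a direct proof, which uses that $\epsilon$ and $\mu$ are real.

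\begin{lemma}\label{le:surface}
If $w=(e,g)\in L^2(0,\infty)$ solves $D_yw=Nw$ and $e(0)=0$, then $w=0$.
\end{lemma}

\begin{proof}
Assume $w\neq0$. Complete $w$ by \eqref{eq:normal} to an exponentially decaying
solution $(\E,\Hf)$ of
\[
(\xi',D_y)\times\E=\mu\Hf,\qquad(\xi',D_y)\times\Hf=-\epsilon\E .
\]
Since $N$ is real, it has at most two eigenvalues in the open upper half-plane,
counted with multiplicity.

Suppose there is only one, say $\xi_3$. Then the solution is
$\eu^{\iu\xi_3y}$ times a constant vector $(\E,\Hf)$ with $e=0$. We have
$\E\ne0$, so we may take $\E=\n$. Then $\mu\Hf=(\xi',0)\times\n$ is real and
orthogonal to $\n$. The imaginary part of $\xi\times\Hf=-\epsilon\n$ shows that
$\Hf$ is parallel to $\n$. Hence $\mu\Hf\cdot\Hf=0$. This gives $\Hf=0$ and
$\epsilon\n=0$, which is absurd.

Suppose there are two. Then $N$ has no real eigenvalue. Since
$\lambda_1\to\infty$ as $|\xi_3|\to\infty$, \eqref{eq:det} shows that
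$\lambda_1(\xi',\xi_3)>1$ for all real $\xi_3$. Multiply the solution by a phase
so that $(\epsilon\E)_3(0)$ is real, and extend it by
\[
(\E,\Hf)(-y)=\overline{(\E,\Hf)(y)} .
\]
The symbol is real, so the extension solves the system for $y<0$. Both $e$ and
$(\epsilon\E)_3$ are continuous at $0$. Hence $(\xi',D_y)\times\E=\mu\Hf$ and
$(\xi',D_y)\cdot\epsilon\E=0$ hold on all of $\R$. On vectors with
$\xi\cdot\epsilon\hat\E=0$ we have
$\jap{\mu^{-1}\xi\times\hat\E,\xi\times\hat\E}
\ge\lambda_1^2\jap{\epsilon\hat\E,\hat\E}$. Plancherel's theorem therefore gives
\[
\int_\R\jap{\mu\Hf,\Hf}\dd y>\int_\R\jap{\epsilon\E,\E}\dd y .
\]
On the other hand, since $e(0)=0$, integration by parts on each half-line shows
that the two sides are equal.
\end{proof}

\section{The boundary symbol at a diffractive point}

\begin{lemma}\label{le:normalform}
Let $(x^0,\xi^0)$ be diffractive. In a suitable boundary chart there are real
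linear coordinates $(a_1,b_1,a_2,b_2)$ of $w$, smooth in $(x,\xi')$ near
$(x^0,\xi^{0\prime})$, in which
\[
N=\begin{bmatrix}z_1&1\\q_1&z_1\end{bmatrix}\oplus
\begin{bmatrix}z_2&1\\q_2&z_2\end{bmatrix}.
\]
At the base point, $z_1=\xi_3^0$, $q_1=0$ and
$\kappa:=\partial_3q_1-\{z_1,q_1\}>0$. There is a constant $s\in\{\pm1\}$ such
that
\begin{equation}\label{eq:vanish}
\Im(a_1\overline{b_1})+s\Im(a_2\overline{b_2})=0
\qquad\text{for all }w\in\C^4\text{ with }e=0 .
\end{equation}
Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\lambda_1<\lambda_2$ at $(x^0,\xi^0)$, then $q_2\ne0$, and $q_2<0$
implies $s=1$.
\item If $\epsilon$ is proportional to $\mu$ near $x^0$, then the two blocks are
equal and $s=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:det}, $\xi_3^0$ is an eigenvalue of $N$ of algebraic
multiplicity exactly two. Separating it from the other eigenvalues gives a smooth
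splitting $\R^4=Y_1\oplus Y_2$ into invariant planes, which are orthogonal for
the form $\jap{Jw,w}$ of signature $(2,2)$. At the base point, $Y_1$ contains the
glancing eigenvector, which is a null vector. So both planes have signature
$(1,1)$.

In null coordinates on $Y_j$, the restriction of $N$ has equal diagonal entries,
since $JN$ is symmetric. On $Y_1$ it is not scalar, because $\dim\ker p=1$. On
$Y_2$ both off-diagonal entries are nonzero. Otherwise there would be a real null
eigenvector, and thus a second glancing point on the normal line. Exchanging and
rescaling the null coordinates gives the stated form of $N$, with $q_2\ne0$ and
\[
e\cdot g=\pm a_1b_1\pm a_2b_2 .
\]

Orient $\R^4$ by the coordinates $(g_1,e_1,e_2,g_2)$, and let $s$ be the sign of
the orientation of $(a_1,b_1,a_2,b_2)$. Let $*$ be the Hodge star of the metric
$2e\cdot g$, and put $\omega_j=\mathrm da_j\wedge\mathrm db_j$. Then
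$\jap{\omega_j,\omega_j}=-1$ and the volume form is
$s\,\omega_1\wedge\omega_2$. Hence
$*(\omega_1+s\omega_2)=-(\omega_1+s\omega_2)$. The eigenspace of $*$ on two-forms
for the eigenvalue $-1$ is spanned by
\[
\mathrm dg_1\wedge\mathrm de_1+\mathrm de_2\wedge\mathrm dg_2,\qquad
\mathrm de_1\wedge\mathrm dg_2,\qquad\mathrm de_2\wedge\mathrm dg_1 .
\]
All three forms vanish on the plane $e=0$. Evaluating $\omega_1+s\omega_2$ on
$(\Im w,\Re w)$ proves \eqref{eq:vanish}.

To determine $s$, consider the triples $(\epsilon,\mu,\xi')$ for which $N$ has
no real eigenvalue, that is, $\min_{\xi_3}\lambda_1>1$. They form a path
connected set: enlarge $\xi'$, deform $\epsilon$ and $\mu$ linearly to the
identity, and rotate $\xi'$. Let $P_\pm$ be the spectral projections of $N$ for
the upper and lower half-plane. Then $\iu(P_+-P_-)$ is a real complex structure
on $\R^4$ that depends continuously on the triple, so it always induces the same
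orientation. If $N$ has the stated block form with $q_1,q_2<0$, this structure
is $(N-z_j)/\sqrt{|q_j|}$ on $Y_j$, and it induces the orientation of
$(a_1,b_1,a_2,b_2)$. For $\epsilon=\mu=1$ and $\xi'=(r,0)$ with $r>1$, the
equation $\xi_3w=Nw$ reads
\[
\xi_3g_1=e_1,\quad\xi_3e_1=(1-r^2)g_1,\quad
\xi_3e_2=g_2,\quad\xi_3g_2=(1-r^2)e_2 .
\]
So the common orientation is that of $(g_1,e_1,e_2,g_2)$.

Now let $q_2<0$. Then $\xi_3^0$ is the only real eigenvalue at the base point,
so $\lambda_1\ge1$ on the normal line. By homogeneity, $N$ has no real eigenvalue
at $(x^0,(1+r)\xi^{0\prime})$ for small $r>0$. There $q_1,q_2<0$, and hence
$s=1$.

(b) Let $\epsilon=\alpha\mu$. In boundary normal coordinates for the metric
$\mu^{-1}$ we have $\mu=\diag(\mu',\mu_{33})$. The elimination of $E_3,H_3$ then
gives
\[
\xi_3e=\alpha^{-1}(\operatorname{adj}\mathsf C)\,g,\qquad\xi_3g=\mathsf Ce,
\qquad
\mathsf C=\alpha\mu'-\mu_{33}^{-1}\,\xi'^\perp(\xi'^\perp)^{\mathsf T},
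\]
where $\operatorname{adj}$ is the adjugate. Thus $N^2$ is the scalar
$q=\alpha^{-1}\det\mathsf C$. At a glancing point $q=0$, so $\xi'\neq0$. Hence
\[
a_1=\xi'\cdot g,\quad b_1=\alpha\,\xi'\cdot\mu'e,\quad
a_2=\xi'^\perp\cdot e,\quad b_2=\xi'^\perp\cdot(\operatorname{adj}\mu')g
\]
are coordinates. They give the block form with $z_j=0$ and $q_j=q$. For $e=0$ we
have $b_1=a_2=0$, which proves \eqref{eq:vanish}.

In both cases $\lambda-1=c\,((\xi_3-z_1)^2-q_1)$ near $(x^0,\xi^0)$, with a
smooth $c\neq0$. At that point $H_\lambda^2x_3=2c^2\kappa$, so $\kappa>0$.
\end{proof}

\end{document}
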